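# A Feller test for the explosion of branching processes with competition in a Lévy environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for the explosion of a continuous-state branching process with competition in a Lévy environment. The branching mechanism and the environment are arbitrary. The only assumption is that the per-capita competition rate is nondecreasing up to a bounded error, which covers all convex and all power competitions. The test does not involve the environment. This proves, in that class, the suggestion of Ma and Zhou that the environment can neither cause nor prevent explosion. We show that the suggestion is false for general nondecreasing competition, and we evaluate the test in closed form in three regimes.

## 1. Introduction and results

### 1.1 The model

Consider the equation

$$
\begin{aligned}
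Y_t=y&+\int_0^t\big(b_1Y_s-b(Y_s)\big)ds+\int_0^t\sqrt{2b_2Y_s}\,dB_s+\int_0^tY_{s-}\,dL_s\\
&+\int_0^t\!\int_{(0,1)}\!\int_0^{Y_{s-}}z\,\tilde N(ds,dz,du)+\int_0^t\!\int_{[1,\infty)}\!\int_0^{Y_{s-}}z\,N(ds,dz,du).
\end{aligned}\tag{1}
$$

Here $b_1\in\mathbb R$, $b_2\ge0$, and $B$ is a Brownian motion. The Poisson measure $N$ has intensity $ds\,\mu(dz)\,du$, with $\int(1\wedge z^2)\mu(dz)<\infty$. The *environment* $L$ is a Lévy process with jumps greater than $-1$, and $B,N,L$ are independent. The *competition* $b$ is continuous and nondecreasing, with $b(0)=0$.

By Palau and Pardo [12, Theorem 1], equation (1) has a unique nonnegative strong solution up to the explosion time

$$\zeta=\lim_{R\to\infty}\tau_R,\qquad \tau_R=\inf\{t:Y_t\ge R\},$$

and the solution is strong Markov. We say that $Y$ *explodes* if $\mathbb P_y(\zeta<\infty)>0$ for some $y$. This cannot happen when $\mu$ has bounded support [11], so **we assume that $\mu$ has unbounded support**.

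### 1.2 Previous results

To our knowledge, exact explosion criteria were known in the following cases.

| Competition | Branching mechanism | Environment | Reference |
|---|---|---|---|
| none | arbitrary | none | Grey [4] |
| none | subordinator | Lévy | Cardona-Tobón and Pardo [1] |
| $cy^2$ | arbitrary | none | Foucart [2] |
| $cy^2$ | subordinator | Brownian | Leman and Pardo [9] |
| $cy^q$ | stable jumps | Lévy | Ma and Zhou [11] |

Sufficient conditions in other cases appear in [10, 11]. Recently, Foucart and Rebotier [3] treated drifts of Lévy–Khintchine form, without environment. They prove explosion when a certain upper limit is below $1$, and non-explosion when the corresponding lower limit is above $1$. They also point out that no general explicit theory classifies the boundaries of these processes.

Ma and Zhou [11] write that their results "suggest that the random environment can neither cause the explosion nor prevent the explosion from happening". We give a general criterion and settle this suggestion.

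### 1.3 The general test

Our hypothesis is the following.

> **(H)** There is a continuous nondecreasing function $r:[0,\infty)\to(0,\infty)$ such that $b(y)=y\,r(y)+O(y)$ as $y\to\infty$.

It holds if $b(y)=O(y)$, or if $b(y)/y$ is eventually nondecreasing. In particular, it holds for every convex $b$ and in every row of the table.

Let $\mu_1$ be the restriction of $\mu$ to $[1,\infty)$, and put $\bar\mu(x)=\mu_1((x,\infty))$ for $x\ge0$. Define

$$
\mathcal Kh(x)=\frac1{r(x)}\int_0^x\bar\mu(x-y)h(y)\,dy,\qquad
U=\sum_{n\ge0}\mathcal K^n\Big(\frac{\bar\mu}r\Big),\qquad
V=\sum_{n\ge0}\mathcal K^n\Big(\frac1r\Big),\qquad S=\frac VU .
$$

The kernel is bounded, so these series converge locally uniformly. They are the unique locally bounded solutions of

$$rU=\bar\mu+\bar\mu*U,\qquad rV=1+\bar\mu*V.\tag{2}$$

We shall see that $S$ is nondecreasing. Put

$$\mathcal I=\int_0^\infty\big(S(\infty)-S(x)\big)\,\frac{U(x)}{1+x}\,dx,$$

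with $\mathcal I=\infty$ if $S(\infty)=\infty$. This is Feller's integral for the scale $S$ and the speed density $U(x)/(1+x)$.

**Theorem 1.** *Assume (H).*

1. *If $\mathcal I=\infty$, then $\mathbb P_y(\zeta<\infty)=0$ for all $y$.*
2. *If $\mathcal I<\infty$, then $\mathbb P_y(\zeta\le t)>0$ for all $y,t>0$, and $\mathbb P_y(\zeta\le t)\to1$ as $y\to\infty$ for each $t>0$.*

*In particular, whether $Y$ explodes does not depend on the environment $L$, on $b_1$ or $b_2$, or on the restriction of $\mu$ to $(0,1)$.*

No moment or regularity assumption is made on $\mu$ or $L$. The criterion is new even when $L=0$.

### 1.4 Closed forms

**Theorem 2.** *Assume (H).*

**(a) Weak competition.** *Let $M(x)=\int_0^x\bar\mu(z)\,dz$. If $\int^\infty dx/(xM(x))=\infty$, then $Y$ does not explode. If this integral is finite and $\limsup_{y\to\infty} b(y)/(yM(y))<1/4$, then $Y$ explodes.*

**(b) At least quadratic competition.** *Suppose $\liminf_{y\to\infty}b(y)/y^2>0$. Let $\Lambda(x)=\int_{x_0}^x u\bar\mu(u)/b(u)\,du$, where $b(x_0)>0$. Then $Y$ explodes if and only if*

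$$\Lambda(\infty)=\infty\qquad\text{and}\qquad\int^\infty\frac{x}{b(x)}\,e^{-\Lambda(x)}\,dx<\infty .$$

**(c) The critical window.** *Suppose that $\bar\mu(uz)\le Cu^{-\delta}\bar\mu(z)$ for some $C,\delta>0$ and all $u,z\ge1$. (This holds if $\bar\mu$ is regularly varying with negative index.) For $t\ge 0$ and $x=e^t$, put*

$$m(t)=x\!\int\log\Big(1+\frac zx\Big)\mu_1(dz)-r(x),\qquad v(t)=\frac x2\int\log^2\Big(1+\frac zx\Big)\mu_1(dz).$$

*Let $\theta\in L^2[0,\infty)$ be continuous with finite total variation. Put $\Theta(t)=\int_0^t\theta$ and*

$$\mathcal J=\int_0^\infty e^{-\Theta(t)}\int_0^t\frac{e^{\Theta(u)}}{v(u)}\,du\,dt .$$

*If $m\ge\theta v$ eventually and $\mathcal J<\infty$, then $Y$ explodes. If $m\le\theta v$ eventually and $\mathcal J=\infty$, then $Y$ does not explode.*

The integral in (a) is a form of Grey's test. For $b(y)=cy^2$, part (b) extends the logistic test of [2, 9] to all branching mechanisms and all Lévy environments. When $\theta=m/v$ is admissible, part (c) says that $Y$ explodes exactly when $+\infty$ is accessible for the diffusion with generator $v\partial_t^2+m\partial_t$.

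**Example A.** Suppose that $b(y)=y^2(\log y)^p$ and $\bar\mu(y)=\gamma(\log y)^{p-1}$ for large $y$, where $0\le p<1$. By (b), $Y$ explodes if and only if $\gamma>1-p$.

**Example B.** Let $\mu(dz)=az^{-1-\alpha}dz$ with $0<\alpha<1$, and put $c_\alpha=\pi/(\alpha\sin\pi\alpha)$. Ma and Zhou identified $ac_\alpha y^{2-\alpha}$ as the critical power competition. Suppose that, for large $y$,

$$b(y)=ac_\alpha y^{2-\alpha}\Big(1-\frac{\gamma}{\log y}\Big).$$

Then, in every environment, $Y$ explodes if and only if

$$\gamma>\kappa_\alpha:=\int_0^1\frac{u^{\alpha-1}-1}{1-u}\,du .$$

### 1.5 Hypothesis (H) cannot be dropped

**Theorem 3.** *Let $b_2=0$, and let $P$ be a Poisson process of rate one. There are a finite measure $\mu$ and a continuous nondecreasing $b$ with $b(0)=0$ such that:*

1. *For $b_1=0$, the process does not explode when $L=0$, but explodes when $L_t=(t-P_t)/2$.*
2. *For $b_1=1$, the process explodes when $L=0$, but does not explode when $L_t=P_t-t$.*

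So in the full class considered in [11], a centred environment can both cause and prevent explosion. No criterion for that class can ignore the environment.

### 1.6 Method

Let $L$ have triplet $(\beta,\sigma^2,\nu)$, with truncation at $1/2$. The generator of $Y$ is

$$
\begin{aligned}
\mathcal Lg(y)={}&\big((b_1+\beta)y-b(y)\big)g'(y)+\big(b_2y+\tfrac12\sigma^2y^2\big)g''(y)\\
&+y\int\big[g(y+z)-g(y)-zg'(y)1_{\{z<1\}}\big]\mu(dz)\\
&+\int\big[g(y+yu)-g(y)-yug'(y)1_{\{|u|\le1/2\}}\big]\nu(du).
\end{aligned}
$$

We compare it with $y\,\mathcal G$, where

$$\mathcal Gf=Jf-rf',\qquad Jf(x)=\int[f(x+z)-f(x)]\,\mu_1(dz).$$

For nondecreasing $f\in C^1$, Fubini's theorem gives $Jf(x)=\int_0^\infty\bar\mu(z)f'(x+z)\,dz$.

The operator $\mathcal G$ generates a storage process. The kernel $\mathcal K$ was used for such processes by Harrison and Resnick [5], and the factor $y$ corresponds to a Lamperti time change, as in [6, 2]. We use Lyapunov functions, as in [10, 11], and the storage process supplies exact ones for $y\,\mathcal G$.

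The difficulty is that these functions come with no useful bounds on their derivatives, so the environment could dominate their drift. The main new step, Lemma 4, replaces any such function by one with scale-invariant derivative bounds. It starts from the classical sup- and inf-convolutions (see [8]), one for each dyadic scale. These are glued at points chosen to preserve the nonlocal inequality.

## 2. Regularizing Lyapunov functions

Fix a smooth probability density $\rho$ supported in $[0,1]$.

**Lemma 4.** *Fix a sign $\pm$. Let $f\in C^1(\mathbb R)$ be nondecreasing, with $0\le f\le1/100$. There is a smooth nondecreasing function $g:\mathbb R\to[0,1]$ with the following properties.*

*(i) For $x\ge0$,*

$$g'(x)\le \frac{4}{1+x},\qquad \pm g''(x)\ge-\frac{144}{(1+x)^2}.$$

*(ii) For $x\ge2$,*

$$g(x)\le9f(16x),\qquad g(\infty)-g(x)\ge\tfrac12\big[f(\infty)-f(2x)\big].$$

*(iii) Let $A\ge2$ and $\lambda>0$. For the sign $+$: if $x\mathcal Gf(x)\ge\lambda$ on $[A,\infty)$, then $x\mathcal Gg(x)\ge\lambda/4$ on $[2A,\infty)$. For the sign $-$: if $x\mathcal Gf(x)\le\lambda$ on $[A,\infty)$, then $x\mathcal Gg(x)\le4\lambda$ on $[2A,\infty)$.*

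**Proof.** *Step 1: one scale.* For $n\ge0$, put $\ell_n=2^n$. Define, for the signs $+$ and $-$ respectively,

$$f_n(x)=\sup_y\Big[f(y)-\frac{(y-x)^2}{\ell_n^2}\Big],\qquad f_n(x)=\inf_y\Big[f(y)+\frac{(y-x)^2}{\ell_n^2}\Big].$$

The extremum is attained, and every optimizer $\hat x$ satisfies $0\le\pm(\hat x-x)\le\ell_n/10$. The function $f_n$ is nondecreasing, the function $\pm f_n(x)+x^2/\ell_n^2$ is convex, and

$$f(x-\ell_n/10)\le f_n(x)\le f(x+\ell_n/10).\tag{3}$$

At every point where $f_n$ is differentiable, the first-order conditions give

$$f_n'(x)=f'(\hat x)=\frac{2|\hat x-x|}{\ell_n^2}\le\frac1{5\ell_n}.\tag{4}$$

Using $\hat x+z$ as a competitor for $f_n(x+z)$ gives

$$\pm\big[f_n(x+z)-f_n(x)\big]\ge\pm\big[f(\hat x+z)-f(\hat x)\big].\tag{5}$$

Let $d_n=\pm(f_{n+1}-f_n)\ge0$. Use an optimizer $\hat x$ for $f_{n+1}(x)$ as a competitor for $f_n(x)$. By (4), wherever $f_{n+1}$ is differentiable,

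$$d_n(x)\le(\hat x-x)^2\big(\ell_n^{-2}-\ell_{n+1}^{-2}\big)=3\ell_n^2\,f_{n+1}'(x)^2.\tag{6}$$

*Step 2: the gluing points.* Put

$$w_n=f_{n+1}(\ell_{n+1})-f_{n+1}(\ell_n),\qquad\eta_n=12w_n,\qquad D_n=\eta_nf_{n+1}+d_n .$$

By (3), $w_n\le f(2^{n+2})-f(2^{n-1})$. Hence $\sum_n\eta_n\le0.36$.

We claim that $D_n$ attains its minimum over the whole half-line $[\ell_n,\infty)$ at some point $x_n\in[\ell_n,\ell_{n+1})$.

Let $F=f_{n+1}(\ell_{n+1})-f_{n+1}$. There is a point of differentiability $x\in(\ell_n,\ell_{n+1})$ at which

$$\ell_n^2F'(x)^2\le4w_nF(x).$$

This is clear if $F$ vanishes on a subinterval. Otherwise $\sqrt F$ is positive on $(\ell_n,\ell_{n+1})$ and decreases there by $\sqrt{w_n}$ in total. So $|(\sqrt F)'|\le\sqrt{w_n}/\ell_n$ on a set of positive measure, which is the required inequality.

At such a point, (6) gives $d_n(x)\le\eta_nF(x)$. Therefore

$$D_n(x)\le\eta_nf_{n+1}(\ell_{n+1})\le D_n(y)\qquad\text{for all }y\ge\ell_{n+1}.$$

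Since $D_n$ is continuous, the claim follows.

*Step 3: gluing.* Let $k_0=1$ and $k_{n+1}=(1\pm\eta_n)k_n$. Then $1/2\le k_n\le2$, and

$$k_{n+1}f_{n+1}-k_nf_n=\pm k_nD_n .$$

Put $g_n=k_nf_n+c_n$, where $c_0=0$ and the other constants are fixed by $g_{n+1}(x_n)=g_n(x_n)$. By Step 2, $\pm(g_{n+1}-g_n)\ge0$ on $[x_n,\infty)$.

Define $\tilde g=g_n$ between $x_{n-1}$ and $x_n$, with $x_{-1}=-\infty$. This function is nonnegative, nondecreasing and Lipschitz. Moreover,

$$\pm(\tilde g-g_n)\ge0\quad\text{to the right of }x_{n-1}.\tag{7}$$

If $x\ge1$ lies in the $n$-th piece, then $\ell_n\le2x$. So by (4), (5) and (7), for almost every $x\ge1$ there are $k\in[1/2,2]$ and $\hat x$ with $0\le\pm(\hat x-x)\le x/5$ such that

$$\tilde g'(x)=kf'(\hat x),\qquad\pm\big[\tilde g(x+z)-\tilde g(x)\big]\ge\pm k\big[f(\hat x+z)-f(\hat x)\big]\quad(z\ge0).$$

Since $r$ is nondecreasing and $f'\ge0$, it follows that

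$$\pm\mathcal G\tilde g(x)\ge\pm k\,\mathcal Gf(\hat x).\tag{8}$$

At a gluing point, (7) and the convexity noted in Step 1 give

$$\pm\tilde g'(x_n+)\ge\pm g_n'(x_n+)\ge\pm g_n'(x_n-)=\pm\tilde g'(x_n-).$$

On the $n$-th piece we have $1+x^+\le3\ell_n$, where $x^+=\max(x,0)$. Hence, in the sense of distributions on $\mathbb R$,

$$\tilde g'\le\frac2{1+x^+},\qquad\pm\tilde g''\ge-\frac{36}{(1+x^+)^2}.\tag{9}$$

Next we estimate the size of $\tilde g$. Let $x\ge1$ lie in the $j$-th piece. By (3),

$$\tilde g(x)\le f(4)+2\sum_{n=1}^j\big[f(2^{n+2})-f(2^{n-2})\big]\le9f(8x).\tag{10}$$

We also have

$$\tilde g(\infty)-\tilde g(x)\ge\tfrac12\big[f(\infty)-f(6x/5)\big].\tag{11}$$

For the sign $+$, this follows from (7) and (3). For the sign $-$, the left side is at least one half of

$$f_j(x_j)-f_j(x)+\sum_{n>j}\big[f_n(x_n)-f_n(x_{n-1})\big]=f(\infty)-f_j(x)+\sum_{n\ge j}d_n(x_n),$$

and this is at least $f(\infty)-f(x)$.

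*Step 4: smoothing.* Put $g(x)=\int\tilde g(x\pm a)\rho(a)\,da$. Then (9) gives (i), while (10) and (11) give (ii) and $g\le1$.

The monotonicity of $r$ gives

$$\pm\mathcal Gg(x)\ge\pm\int\mathcal G\tilde g(x\pm a)\,\rho(a)\,da.$$

For $x\ge4$, the point that (8) associates with $x\pm a$ lies in $[x/2,2x]$. This proves (iii). ∎

## 3. Removing the environment

We first record two Lyapunov criteria of the usual kind. They do not use (H).

**Lemma 5.** *(a) Suppose that $g\in C^2[0,\infty)$ is bounded and nondecreasing, that $g<g(\infty)$ everywhere, and that $\mathcal Lg\ge1$ on some half-line $[a,\infty)$. Then the conclusion of Theorem 1(2) holds.*

*(b) Suppose that $g^{(j)}\in C^2[0,\infty)$ are nonnegative, bounded and nondecreasing. Suppose that $g^{(j)}\to0$ pointwise, that $\liminf_jg^{(j)}(\infty)>0$, and that $\sup_{j,y}\mathcal Lg^{(j)}(y)<\infty$. Then $Y$ does not explode.*

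**Proof.** (a) Let $F=g(\infty)-g$, $\tau^-=\inf\{t:Y_t\le a\}$ and $\tau=t\wedge\tau^-\wedge\tau_R$. For $y>a$, Itô's formula gives $\mathbb E_yF(Y_\tau)+\mathbb E_y\tau\le F(y)$. On $\{\tau_R>t\}$, either $Y_\tau\le a$ or $\tau=t$. Letting $R\to\infty$, we obtain

$$\mathbb P_y(\zeta>t)\le\frac{F(y)}{F(a)}+\frac{F(y)}t,$$

which tends to $0$ as $y\to\infty$.

Next, $\mathbb P_y(\tau_R\le t)>0$ for all $y,t,R>0$. Otherwise $Y$ would almost surely stay below $R$, and so have no branching jump larger than $R$, during $[0,t]$. But the expected number of such jumps is $\bar\mu(R)\,\mathbb E_y\int_0^tY_s\,ds>0$. The strong Markov property at $\tau_R$, for large $R$, now finishes the proof.

(b) Itô's formula gives $g^{(j)}(R)\,\mathbb P_y(\tau_R\le t)\le g^{(j)}(y)+Ct$. Let $R\to\infty$ and then $j\to\infty$. This gives $\mathbb P_y(\zeta\le t)\le C't$ for all $y$ and $t$.

Choose $t_0>0$ with $C't_0\le1/2$. By the strong Markov property,

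$$\mathbb P_y(\tau_R\le t,\ \zeta>\tau_R+t_0)\ge\tfrac12\mathbb P_y(\tau_R\le t)\ge\tfrac12\mathbb P_y(\zeta\le t).$$

The left side tends to $0$ as $R\to\infty$, because $\tau_R\uparrow\zeta$. So $\mathbb P_y(\zeta\le t)=0$ for every $t$. ∎

The next two conditions involve only $\mu_1$ and $r$.

- **(C+)** There is a bounded nondecreasing $C^1$ function $f$ on some half-line $[A,\infty)$ such that $\liminf_{x\to\infty}x\mathcal Gf(x)>0$.
- **(C−)** There are $A\ge2$ and nonnegative nondecreasing functions $f^{(j)}\in C^1(\mathbb R)$ such that $f^{(j)}(\infty)=1/100$, $f^{(j)}\to0$ pointwise, and $x\mathcal Gf^{(j)}(x)\le1$ on $[A,\infty)$.

**Proposition 6.** *Assume (H). Then (C+) implies the conclusion of Theorem 1(2), and (C−) implies that $Y$ does not explode.*

**Proof.** There is a constant $C_1$, depending only on the coefficients of (1) and on $r$, such that every $g$ produced by Lemma 4 satisfies

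$$\pm\big(\mathcal Lg(y)-y\mathcal Gg(y)\big)\ge-C_1\qquad(y\ge0).\tag{12}$$

To see this, consider the terms of $\mathcal L-y\mathcal G$ in turn.

- The drift coefficient is $O(1+y)$ by (H), and $0\le g'(y)\le4/(1+y)$.
- The diffusion terms, the branching jumps $z<1$ and the environmental jumps $|u|\le1/2$ are bounded on the required side, by Taylor's formula and Lemma 4(i).
- The other environmental jumps contribute at most $\nu(\{|u|>1/2\})$ in absolute value, because $0\le g\le1$.

Assume (C+). Multiply $f$ by a constant so that $x\mathcal Gf(x)\ge4(C_1+1)$ for large $x$. Choose $A\ge2$ so that this holds on $[A,\infty)$ and $f(\infty)-f(A)<1/100$. Adding a constant to $f$, or changing it to the left of $A$, does not affect $\mathcal Gf$ on $[A,\infty)$. So we may assume that $f$ satisfies the hypotheses of Lemma 4. Also $f<f(\infty)$ everywhere, because $\mathcal Gf>0$ on $[A,\infty)$.

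Lemma 4 with the sign $+$, together with (12), now gives a function $g$ with $g<g(\infty)$ everywhere and $\mathcal Lg\ge1$ on $[2A,\infty)$. Apply Lemma 5(a).

Assume (C−). Apply Lemma 4 with the sign $-$ to each $f^{(j)}$, obtaining $g^{(j)}$. We have $y\mathcal Gg^{(j)}(y)\le4$ for $y\ge2A$, and trivially $y\mathcal Gg^{(j)}(y)\le2A\bar\mu(0)$ for $y\le2A$. By (12), $\mathcal Lg^{(j)}$ is bounded above uniformly in $j$. By Lemma 4(ii), $g^{(j)}\to0$ pointwise and $\liminf_j g^{(j)}(\infty)\ge1/200$. Apply Lemma 5(b). ∎

## 4. Proof of Theorem 1

It remains to show that $\mathcal I<\infty$ implies (C+), and that $\mathcal I=\infty$ implies (C−).

Let $\xi$ be a compound Poisson process with Lévy measure $\mu_1$, and let $q=\bar\mu(0)$ be its jump rate. Let $Z$ be the process on $[0,\infty)$ that has the same jumps as $\xi$ and follows $\dot z=-r(z)$ between jumps. When it reaches $0$, it waits there for the next jump.

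Put $\tau^Z_R=\inf\{s:Z_s>R\}$. Then $\mathbb E_x\tau_R^Z\le1/\bar\mu(R)$. Also $\tau_R^Z\uparrow\infty$, since $Z\le Z_0+\xi$. With $\phi(x)=1/(1+x)$, define

$$T_R(x)=\mathbb E_x\int_0^{\tau_R^Z}\phi(Z_s)\,ds,\qquad T(x)=\lim_{R\to\infty}T_R(x)=\mathbb E_x\int_0^\infty\phi(Z_s)\,ds .$$

Copies of $Z$ driven by the same $\xi$ stay ordered. Hence $T_R$ and $T$ are nonincreasing.

**Lemma 7.** *Under $\mathbb P_0$, the expected occupation measure of $Z$ up to time $\tau_R^Z$ is*

$$S(R)\,\delta_0(dx)+\big(S(R)-S(x)\big)U(x)1_{(0,R]}(x)\,dx .$$

*Consequently $S$ is nondecreasing on $(0,\infty)$, and $T(0)=S(\infty)+\mathcal I$.*

**Proof.** We count level crossings. Let $c_R$ be the expected time spent at $0$. For $0<x\le R$, let $n(x)$ be the expected number of passages from $(x,\infty)$ to $[0,x]$ before $\tau_R^Z$. It is bounded by the expected number of jumps, and $n(R)=0$. Since $Z$ descends at speed $r$, the expected occupation density on $(0,R]$ is $u=n/r$.

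During $[0,\tau_R^Z]$, the number of passages from $[0,x]$ to $(x,\infty)$ is exactly one more than the number of reverse passages. The upward passages are jumps, so the compensation formula gives

$$r(x)u(x)+1=c_R\,\bar\mu(x)+\int_0^x\bar\mu(x-y)u(y)\,dy,\qquad0<x\le R .$$

By (2) and uniqueness for Volterra equations, $u=c_RU-V$. Taking $x=R$ gives $c_R=S(R)$.

Finally, $c_R$ is nondecreasing in $R$, and the formula for $T(0)$ follows by monotone convergence. ∎

Let $\vartheta(x)=\int_0^xdy/r(y)$. Stopping $Z$ at its first jump or its first visit to $0$ gives, for $0\le x\le R$,

$$T_R(x)=e^{-q\vartheta(x)}T_R(0)+\int_0^xe^{-q(\vartheta(x)-\vartheta(y))}\Big[\phi(y)+\int T_R(y+z)\mu_1(dz)\Big]\frac{dy}{r(y)}.\tag{13}$$

So $T_R$ is absolutely continuous on $[0,R]$, and $\mathcal GT_R=-\phi$ almost everywhere there.

**The case $\mathcal I<\infty$.** By Lemma 7, $T$ is bounded. Letting $R\to\infty$ shows that $T$ satisfies (13) on $[0,\infty)$. Hence $T$ is continuous. The integrand in (13) is then continuous, so $T$ is $C^1$ and $\mathcal GT=-\phi$. The function $f=-T$ satisfies (C+).

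**The case $\mathcal I=\infty$.** Now $T_R(0)\to\infty$. Put $h_R=T_R(0)-T_R$ on $[0,\infty)$ and $h_R=0$ on $(-\infty,0)$. This function is nondecreasing and equals $T_R(0)$ on $(R,\infty)$.

Conditioning on the first jump from $0$ gives $\int h_R\,d\mu_1=1$. Therefore

$$h_R(x)\le1/\bar\mu(x)\qquad\text{for all }R\text{ and all }x\ge0.\tag{14}$$

As measures on $(0,\infty)$,

$$r(x)\,dh_R(x)\ge\big(Jh_R(x)-\phi(x)\big)dx .$$

Indeed, equality holds on $(0,R)$, and the right side is a negative measure on $[R,\infty)$.

Let $\tilde h_R=h_R*\rho$. Since $r$ is nondecreasing, for $x\ge2$ we have

$$r(x)\tilde h_R'(x)\ge\int\rho(x-y)\,r(y)\,dh_R(y)\ge J\tilde h_R(x)-\frac1x .$$

By this and (14), the functions $\tilde h_R/(100\,T_R(0))$, for large integers $R$, satisfy (C−).

Proposition 6 now completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

### Part (a)

Let $\Phi(\lambda)=\int(1-e^{-\lambda z})\mu_1(dz)$, so that $\Phi(\lambda)\le\lambda M(1/\lambda)$. Since $Z\le\xi$ under $\mathbb P_0$,

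$$T(0)\ge\mathbb E\int_0^\infty\frac{ds}{1+\xi_s}=\int_0^\infty\frac{e^{-\lambda}}{\Phi(\lambda)}\,d\lambda\ge\frac1e\int_1^\infty\frac{dx}{xM(x)}.$$

If the last integral diverges, then $\mathcal I=\infty$.

If it converges, then $M(\infty)=\infty$, so the hypothesis gives $\limsup r/M<1/4$. Take $f'(x)=1/(xM(x))$. This is decreasing, and $M(2x)\le2M(x)$. Hence

$$Jf(x)\ge M(x)f'(2x)\ge\frac1{4x}.$$

So $x\mathcal Gf(x)\ge1/4-r(x)/M(x)$, and (C+) holds. ∎

### Part (b)

Here $r(x)\ge c(1+x)$ for some $c>0$, and $x/b(x)=1/r(x)+O(x^{-2})$. We may therefore redefine $\Lambda(x)=\int_0^x\bar\mu/r$ and write the condition as

$$\Lambda(\infty)=\infty,\qquad\int_0^\infty\frac{e^{-\Lambda(x)}}{r(x)}\,dx<\infty.\tag{15}$$

*Sufficiency.* Assume (15). Since $\Lambda(x)=o(\log x)$, the function

$$f'(x)=\frac{e^{-\Lambda(x)}-1/x}{r(x)}$$

is positive for large $x$. It is also integrable at infinity. For large $x$,

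$$Jf(x)\ge\int_x^\infty\bar\mu(y)f'(y)\,dy=e^{-\Lambda(x)}-o(1/x).$$

So $x\mathcal Gf(x)\ge1-o(1)$, and (C+) holds.

*Necessity.* If $Y$ explodes, then $S(\infty)<\infty$ by Theorem 1. Let $\Pi(dx)=\delta_0(dx)+U(x)\,dx$ and $\Pi(x)=\Pi([0,x])$. Lemma 7 gives $\mathbb E_0\tau_R^Z\le S(\infty)\Pi(R)$, so $\Pi(\infty)=\infty$.

Set $S(0)=0$ and $Q(x)=\int_{[0,x]}S\,d\Pi=\int_0^xV$. Both $S(y)$ and $\bar\mu(x-y)$ are nondecreasing in $y\in[0,x]$. By (2) and Chebyshev's integral inequality,

$$r(x)V(x)=1+\int_{[0,x]}\bar\mu(x-y)S(y)\,\Pi(dy)\ge1+r(x)U(x)\frac{Q(x)}{\Pi(x)}.$$

Thus $(Q/\Pi)'\ge1/(r\Pi)$ almost everywhere. Since $Q/\Pi\le S(\infty)$, we get

$$\int_0^\infty \frac{dx}{r(x)\Pi(x)}<\infty.$$

To obtain (15), it now suffices to bound $\log\Pi-\Lambda$ from above. By (2),

$$\log\Pi(x)-\Lambda(x)=\int_0^x\frac1{r(u)\Pi(u)}\int_0^u\mu_1\big((u-y,u]\big)U(y)\,dy\,du .$$

For $y\le u$ we have $U(y)/\Pi(u)\le U(y)/\Pi(y)\le q/r(y)$. By Fubini's theorem, the right side is at most

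$$\int\mu_1(dz)\int_0^\infty\frac{q\,dy}{r(y)}\int_{y\vee z}^{y+z}\frac{du}{r(u)}\le\frac q{c^2}\int\mu_1(dz)\int_0^\infty\frac{y\wedge z}{y\vee z}\,\frac{dy}y=\frac{2q^2}{c^2}.\qquad∎$$

### Part (c)

On the logarithmic scale, this is a problem of asymptotically zero drift, in the spirit of Lamperti [7]. Let $x=e^t$ and $k_t(s)=x\bar\mu(x(e^s-1))$. Then

$$\int_0^\infty k_t(s)\,ds=m(t)+r(x),\qquad \int_0^\infty sk_t(s)\,ds=v(t).$$

If $f'(x)=W(\log x)/x$ with $W\ge 0$, a change of variables gives

$$x\mathcal Gf(x)=\mathcal AW(t)+\big(m(t)-\theta(t)v(t)\big)W(t),\tag{16}$$

where

$$\mathcal AW(t)=\theta(t)v(t)W(t)+\int_0^\infty k_t(s)\big[W(t+s)-W(t)\big]ds .$$

Since $k_t$ is nonincreasing, $k_t(1)\le2v(t)$. The assumption on $\bar\mu$ then gives

$$k_t(s)\le Ce^{-\delta s}v(t)\qquad(s\ge1).\tag{17}$$

So the probability measures $p_t(ds)=sk_t(s)\,ds/v(t)$ have exponential moments of every order below $\delta$, bounded uniformly in $t$. Also $e^{-t}v(t)$ is nonincreasing and $e^tv(t)$ is nondecreasing, so

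$$e^{-u}\le v(t+u)/v(t)\le e^u\qquad(u\ge0).\tag{18}$$

*Step 1: sub- and superharmonic functions.* Put $\gamma=\delta/4$ and

$$\varepsilon(t)=\int_0^\infty e^{-\gamma|t-u|}\big(|d\theta|(u)+\theta(u)^2du\big).$$

The function $\varepsilon$ is integrable, and both $\varepsilon$ and $\theta$ tend to $0$. For $s\ge0$,

$$e^{-\gamma s}\varepsilon(t)\le\varepsilon(t+s)\le e^{\gamma s}\varepsilon(t),\qquad|\theta(t+s)-\theta(t)|\le e^{\gamma s}\varepsilon(t).$$

Moreover,

$$\theta(t)^2\le\int_t^{t+1}\theta^2+2\|\theta\|_\infty|d\theta|([t,t+1])\le C\varepsilon(t).$$

For a constant $K>0$, let $\theta_\pm=\theta\mp K\varepsilon$ and $w_\pm(t)=\exp(-\int_0^t\theta_\pm)$. Beyond some point $t_0(K)$ we have $|\theta_\pm|\le\gamma$ and $\theta_\pm^2\le C\varepsilon$, with $C$ independent of $K$.

Let $t\ge t_0(K)$ and $X=\int_t^{t+s}\theta_\pm$. Then $|X|\le\gamma s$ and $X^2\le Cs^2e^{\gamma s}\varepsilon(t)$. Therefore

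$$\theta(t)+\frac{e^{-X}-1}s=\pm\frac Ks\int_t^{t+s}\varepsilon(u)\,du+O\big((1+s)e^{2\gamma s}\varepsilon(t)\big),$$

with an implied constant independent of $K$. Integrating against $p_t(ds)$ gives

$$\pm\frac{\mathcal Aw_\pm(t)}{v(t)w_\pm(t)}\ge(cK-C)\,\varepsilon(t),$$

with $c>0$ and $C$ independent of $K$. Fix $K$ large. Then $\pm\mathcal Aw_\pm\ge0$ for large $t$.

*Step 2: Lyapunov functions.* Let

$$H_\pm(t)=\int_0^t\frac{du}{v(u)w_\pm(u)},\qquad W_\pm=w_\pm H_\pm.$$

Since $w_\pm\asymp e^{-\Theta}$, the function $W_\pm$ is integrable if and only if $\mathcal J<\infty$. We have $\mathcal AW_\pm=H_\pm\,\mathcal Aw_\pm+E_\pm$, where

$$E_\pm(t)=\int_0^\infty k_t(s)\int_0^s\frac{w_\pm(t+s)}{w_\pm(t+u)\,v(t+u)}\,du\,ds .$$

We claim that $E_\pm$ lies between two positive constants for large $t$. By (18) and Jensen's inequality,

$$E_\pm(t)\ge\int e^{-(1+\gamma)s}p_t(ds)\ge c>0.$$

For the upper bound, the region $u\le1$ contributes at most $e\int e^{\gamma s}p_t(ds)\le C$. For $u\ge1$ and $s=u+s'$, the monotonicity of $\bar\mu$, together with (17) and (18), gives

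$$k_t(u+s')\le e^{1-u}k_{t+u-1}(1+s')\le Ce^{-u}e^{-\delta s'}v(t+u).$$

So this region contributes at most $C\int_1^\infty\int_0^\infty e^{-u}e^{-(\delta-\gamma)s'}ds'\,du<\infty$. This proves the claim.

*Step 3: conclusion.* Suppose that $m\ge\theta v$ eventually and $\mathcal J<\infty$. Then (16) with $W=W_+$ gives (C+).

Suppose instead that $m\le\theta v$ eventually and $\mathcal J=\infty$. Then (16) with $W=W_-$ gives a nondecreasing $f$ with $f(\infty)=\infty$ and $x\mathcal Gf(x)\le C$ for large $x$. We may take $f$ nonnegative, nondecreasing and $C^1$ on all of $\mathbb R$. Put $f^{(j)}=(1-e^{-f/j})/100$. By concavity,

$$\mathcal Gf^{(j)}\le \frac{e^{-f/j}}{100j}\,\mathcal Gf.$$

So the functions $f^{(j)}$, for large $j$, satisfy (C−). ∎

### Verification of Example B

We have

$$\int_0^\infty e^{-\lambda s}(e^s-1)^{-\alpha}ds=\frac{\Gamma(\alpha+\lambda)\Gamma(1-\alpha)}{\Gamma(1+\lambda)}.$$

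At $\lambda=0$, this has value $\alpha c_\alpha$ and derivative $-\alpha c_\alpha\kappa_\alpha$. Hence

$$m(t)=ac_\alpha e^{(1-\alpha)t}\,\frac\gamma t+O(1),\qquad v(t)=ac_\alpha\kappa_\alpha e^{(1-\alpha)t}+O(1).$$

Apply (c) with $\theta(t)=\gamma/(\kappa_\alpha t)\mp t^{-2}$ for large $t$. The inner integral in $\mathcal J$ converges, and $e^{-\Theta(t)}\asymp t^{-\gamma/\kappa_\alpha}$. So $\mathcal J<\infty$ exactly when $\gamma>\kappa_\alpha$.

## 6. Proof of Theorem 3

We choose $\mu$ so lacunary that, at certain population sizes, the branching acts almost like a linear drift. The competition cancels this drift on a sequence of thin intervals.

Define

$$z_1=1,\qquad x_n=8^nz_n,\qquad z_{n+1}=2^{n+1}x_n,\qquad\mu=\sum_{n\ge1}\frac{2^n}{z_n}\,\delta_{z_n}.$$

Then $x_{n+1}=16^{n+1}x_n$ and $\bar\mu(z_n)=\sum_{j\ge n}1/x_j\le2/x_n$. Put $M_n=\sum_{j=1}^n2^j$, so that $2^n\le M_n\le2^{n+1}$. Let $I_n=[x_n,(1+2^{-n})x_n]$.

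Let $b$ be the continuous function which

- vanishes on $[0,x_1/2]$,
- is affine on each interval $[x_n/2,x_n]$,
- equals $M_ny$ on $I_n$, and
- is constant between $I_n$ and $x_{n+1}/2$.

This function is nondecreasing. Since $b(x_n/2)\le M_nx_n/4$, it satisfies

$$M_ny-b(y)\ge\tfrac12M_n\operatorname{dist}(y,I_n)\qquad\text{for }x_n/2\le y\le x_{n+1}/2.\tag{19}$$

Let $Y^\beta$ be the solution of (1) with $b_1=\beta$, $b_2=0$ and $L=0$, and let $\mathcal L_\beta$ be its generator. This process has no diffusion part, and $\mu$ is finite, so Lemma 5 applies to $C^1$ functions. If $g'$ is locally Lipschitz, Taylor's formula gives, for every $n$,

$$\mathcal L_\beta g(y)=\big(M_ny+\beta y-b(y)\big)g'(y)+y\int_{(z_n,\infty)}[g(y+z)-g(y)]\,\mu(dz)+e_n(y),\tag{20}$$

where

$$|e_n(y)|\le yM_nz_n\operatorname*{ess\,sup}_{[y,y+z_n]}|g''|.$$

**$Y^0$ does not explode.** Choose a smooth nondecreasing function $g^{(n)}$ that equals $0$ to the left of $I_n$ and $1$ to the right of $I_n$, with second derivative bounded by $C4^n/x_n^2$. For $y>2x_n$ we have $\mathcal L_0g^{(n)}(y)=0$.

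For $y\le2x_n$, the first term in (20) vanishes and the second is at most $4$. The third is at most $4C\,8^nz_n/x_n=4C$. So Lemma 5(b) applies.

**$Y^\beta$ explodes for every $\beta>0$.** On $[x_1,\infty)$, let $g'=1/D$, where

$$D(y)=y+2^n\operatorname{dist}\big(y,\{x_n,x_{n+1}\}\big)\qquad\text{for }y\in[x_n,x_{n+1}].$$

Extend $g$ to an increasing $C^1$ function on $[0,\infty)$. It is bounded, because

$$\int_{x_n}^{x_{n+1}}\frac{dy}{D(y)}\le2\int_0^{x_{n+1}}\frac{du}{x_n+2^nu}=O(n2^{-n}).$$

Let $n\ge2$ and $x_n/2\le y\le x_{n+1}/2$. By (19),

$$D(y)\le y+2^n|y-x_n|\le3y+2\big(M_ny-b(y)\big).$$

So the first term in (20) is at least $\min(\beta/3,1/2)$. The second term is nonnegative. On $[y,y+z_n]$ we have $|g''|\le2^{n+1}/y^2$, so $e_n(y)=O(2^{-n})$. Hence Lemma 5(a) applies to a multiple of $g$.

**Adding the environment.** The statements with $L=0$ are now proved.

If $b_1=0$ and $L_t=(t-P_t)/2$, then $Y$ coincides with $Y^{1/2}$ until the first jump of $P$. That jump time is independent of $Y^{1/2}$, so $Y$ explodes with positive probability.

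If $b_1=1$ and $L_t=P_t-t$, then $Y$ evolves as $Y^0$ between the jumps of $P$ and doubles at each of them. There are finitely many such jumps in bounded time, so $Y$ does not explode. ∎
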